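# An elementary proof of the Bobieński–Żołądek counterexample, with a corrected constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobieński and Żołądek gave a polynomial vector field in $\mathbb R^4$ with infinitely many limit cycles that lie on an invariant $C^1$ surface and accumulate at a separatrix loop. We give a short, self-contained proof. We also determine exactly which coupling constants produce such cycles. The constant printed in their preprint is not one of them, because a factor $\sqrt{2\pi}$ is missing from one term. We prove the full theorem with that factor restored, and show that it fails without it.

## 1. The result

Let $H=x_1^3-3x_1-x_2^2+2$ and $a=-\sqrt3+i\sqrt3$. For $\kappa\in\mathbb C$ and $\varepsilon>0$, consider the system on $\mathbb R^2\times\mathbb C$

$$
\dot x_1=-2x_2,\qquad \dot x_2=3-3x_1^2+\operatorname{Re}(\bar\kappa y),\qquad \dot y=ay+\varepsilon H^4(x)(1-x_1).\tag{1}
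$$

Let $\Omega=\{H>0,\ x_1<1\}$, and let $\gamma_0=\partial\Omega\times\{0\}$ be the separatrix loop. Periodic orbits are always nonconstant. A *limit cycle* is a periodic orbit with a neighbourhood in $\mathbb R^4$ that contains no other periodic orbit.

With $\psi=\Gamma'/\Gamma$ and $Z=1+2i-\psi'(\frac{1-i}2)$, put

$$
\begin{aligned}
\kappa_*&=4\sqrt3\,i+(3-3i)\sqrt{12}\,Z\approx-1.41+1.02i,\\
\kappa_{BZ}&=4\sqrt3\,i+(3-3i)\sqrt{6/\pi}\,Z\approx-0.56+4.57i .
\end{aligned}
$$

**Theorem.** *For each $\kappa\ne0$ there is $\varepsilon_0>0$ such that the following hold for $0<\varepsilon<\varepsilon_0$.*

**(a)** *System (1) has an invariant surface $y=\varepsilon G(x,\varepsilon)$, $x\in\overline\Omega$. Extended by zero, $G(\cdot,\varepsilon)$ is $C^1$ on $\mathbb R^2$, with Lipschitz derivative.*

**(b)** *If $\kappa\in\mathbb R\kappa_*$, this surface carries a sequence of nested limit cycles. They converge to $\gamma_0$ in the Hausdorff metric, and their periods increase to infinity.*

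**(c)** *If $\kappa\notin\mathbb R\kappa_*$, some neighbourhood of $\gamma_0$ in $\mathbb R^4$ contains no periodic orbit.*

*Moreover, $\kappa_*\neq0$ and $\kappa_{BZ}\notin\mathbb R\kappa_*$.*

### Previous work and the correction

The example is due to Bobieński and Żołądek [BZ]. So is its mechanism: $\kappa$ is chosen to cancel the leading term of a Melnikov integral and expose an oscillating term. Their Main Theorem asserts the existence of the $C^1$ surface and the accumulating limit cycles for $\kappa=\kappa_{BZ}$.

By (c), that value has to be corrected. The intended constant is $i(4\sqrt3+aC_0)$ [BZ, Remark 2.4], where

$$
C_0=\iint_{s<t}e^{a(t-s)}Q(t)Q(s)\,ds\,dt,\qquad Q(t)=3\cosh^{-2}(\sqrt3\,t).
$$

This constant equals $\kappa_*$. However, the Parseval step in [BZ, Proposition 2.7] drops a factor $\sqrt{2\pi}$ and gives

$$
C_0=\tfrac{3\sqrt2}{\sqrt\pi}\big(-1+2\nu+2\nu^2\psi'(-\nu)\big),\qquad \nu=a/(2\sqrt3).
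$$

One sees the discrepancy by letting $a\to0^-$. The integral tends to $\frac12(\int Q)^2=6$, while the formula tends to $6/\sqrt{2\pi}$. Thus (a) and (b) contain the whole Main Theorem, with its constant correctly evaluated. These comments concern the arXiv text; I have not seen the revised journal version.

The only earlier proof I know is that of [BZ]. It expands the Melnikov integral using Picard–Fuchs equations, monodromy, a representation of the fundamental group of an elliptic curve from [B], and residue calculus. It obtains the surface from Belitskii's linearization theorem and the Hirsch–Pugh–Shub theorem, and then makes $C^1$ estimates of the return map. Other polynomial systems with infinitely many limit cycles are known, even in $\mathbb R^3$ (see the discussion in [NP]), but they do not give this theorem.

### What is new

None of that machinery is needed.

- The surface comes from one fixed-point argument on the whole disc, with no normal form at the saddle.
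- The expansion of the Melnikov integral comes from Gronwall's inequality and a geometric series.
- Analyticity turns sign changes of the displacement into isolated cycles. We therefore never estimate the derivative of the displacement, and we neither need nor claim that its zeros are simple.

The Lipschitz derivative in (a), the converse (c) and the corrected constant are additions to the preprint [BZ].

Besides basic ODE theory, we use the Arzelà–Ascoli theorem, the analytic implicit function theorem, and Schauder's theorem: a continuous self-map of a nonempty compact convex subset of a Banach space has a fixed point. The fixed-point operator is that of Lyapunov and Perron. Taking the uniform closure of a $C^2$ ball is a standard device in centre manifold theory (cf. [L]). Comparing a tangent vector with the vector field, as in Lemma 1, goes back to Diliberto [D].

## 2. Normalization

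Put $q=1-x_1$, $p=x_2/\sqrt3$, $z=\bar\kappa y/6$, and use $2\sqrt3\,t$ as the new time. From now on $x=(q,p)$. System (1) becomes

$$
\dot x=X(x)+(0,\operatorname{Re}z),\qquad \dot z=-bz+\mu f(x),\tag{2}
$$

where

$$
X=\Big(p,\ q-\frac{q^2}2\Big),\quad H=3q^2-q^3-3p^2,\quad f=H^4q,\quad b=\frac{1-i}2,\quad \mu=\frac{\varepsilon\bar\kappa}{12\sqrt3}.
$$

Along solutions, $\dot H=-6p\operatorname{Re}z$.

The field $X$ has a saddle at the origin and a centre at $(2,0)$. The boundary of $\Omega=\{H>0,\ q>0\}$ consists of the saddle and the homoclinic orbit

$$
\xi_0=(q_0,p_0),\qquad q_0(t)=3\cosh^{-2}(t/2),\qquad p_0=\dot q_0 .
$$

On $\overline\Omega$ we have $0\le q\le3$ and $H\le\min(4,3q,3q^2)$. Since $\langle DX\,v,v\rangle=(2-q)v_1v_2$,

$$
|\langle DX\,v,v\rangle|\le|1-q/2|\,|v|^2\le|v|^2\qquad(0\le q\le3).\tag{3}
$$

## 3. The invariant surface

Fix $\delta=1/100$. In this section $C$ denotes absolute constants, and $\eta>0$ is sufficiently small.

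Let $\mathcal B$ be the set of functions $F:\mathbb R^2\to\mathbb C$ that vanish outside $\Omega$, are $C^2$ in $\Omega$, and satisfy there

$$
|F|\le\eta H^4,\qquad \|DF\|\le\eta H^2,\qquad \|D^2F\|\le\eta.\tag{4}
$$

These functions are $C^1$ on $\mathbb R^2$, with $\eta$-Lipschitz derivative. By Arzelà–Ascoli, the uniform closure $\overline{\mathcal B}$ is compact. It is convex, and its elements are $C^1$, have Lipschitz derivative, and satisfy the first two bounds in (4).

For $F\in\overline{\mathcal B}$, let $\phi_t$ be the flow of $Y=X+(0,\operatorname{Re}F)$. Since $Y=X$ on $\partial\Omega$, the flow preserves $\Omega$ and is complete there. Along it $|\dot H|\le C\eta H\le\delta H$, so

$$
e^{-\delta|t|}H(x)\le H(\phi_tx)\le e^{\delta|t|}H(x).\tag{5}
$$

The saddle has eigenvalues $\pm1$, while $z$ contracts only at rate $1/2$. The next lemma overcomes this: tangent vectors grow slowly, at the price of a power of $1/H$. The factor $H^4$ in $f$ will absorb that power.

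**Lemma 1.** *For $F\in\mathcal B$, $x\in\Omega$, $h=H(x)$ and $t\in\mathbb R$,*

$$
\|D\phi_t(x)\|\le Ch^{-1}e^{3\delta|t|},\qquad \|D^2\phi_t(x)\|\le Ch^{-3}e^{7\delta|t|}.
$$

*Proof.* Put $W=|Y|+\delta H$. For small $\eta$ we have $W\ge|X|+\delta H/2$. Hence

$$
H\le CW^2.\tag{6}
$$

Indeed, for $q\le1$ we have $H\le3q^2\le12|X|^2$. On the compact set $\overline\Omega\cap\{q\ge1\}$, the function $|X|+\delta H/2$ is positive.

Let $v(t)=D\phi_t(x)v_0$ with $|v_0|=1$, and evaluate all functions along $\phi_tx$. Both $v$ and $Y$ solve the variational equation, and $|\operatorname{div}Y|\le16\eta\le\delta$. By Liouville's formula, $\Delta=\det(Y,v)$ satisfies $|\Delta|\le Ce^{\delta|t|}$.

Write $r(v)=\langle DY\,v,v\rangle/|v|^2$. Then $\frac d{dt}|v|=r(v)|v|$ and $\frac d{dt}|Y|=r(Y)|Y|$. So $N=|v|/W$ satisfies

$$
\dot N=\frac{|v|}{W^2}\Big[\big(r(v)-r(Y)\big)|Y|+\delta\big(r(v)H-\dot H\big)\Big].
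$$

At an equilibrium the first term is absent. As a function of direction, $r$ is $\pi$-periodic with bounded derivative. Therefore

$$
|r(v)-r(Y)|\le C|\sin\angle(v,Y)|=\frac{C|\Delta|}{|v|\,|Y|}.
$$

For the second term, (3) and $H\le3q$ give, for small $\eta$,

$$
|r(v)H-\dot H|\le3|q-q^2/2|+C\eta H\le3|Y|+C\eta H\le3W.
$$

Using (5) and (6), we obtain

$$
|\dot N|\le3\delta N+C|\Delta|/W^2\le3\delta N+Ch^{-1}e^{2\delta|t|}.
$$

Since $N(0)\le1/(\delta h)$ and $W\le C$, Gronwall's inequality proves the first bound.

Variation of constants gives

$$
D^2\phi_t(x)=\int_0^tD\phi_{t-s}(\phi_sx)\,D^2Y(\phi_sx)\big[D\phi_s(x),D\phi_s(x)\big]\,ds .
$$

By the first bound and (5), the integrand has norm at most $Ch^{-3}e^{3\delta|t-s|+7\delta|s|}$. This proves the second bound. ∎

**Proof of (a).** Fix $\eta$ as above, small enough that also $|F|\le1/8$ for all $F\in\overline{\mathcal B}$. For such $F$ define

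$$
(\mathcal LF)(x)=\mu\int_{-\infty}^0e^{bs}f(\phi_sx)\,ds\qquad(x\in\Omega),
$$

and set $\mathcal LF=0$ outside $\Omega$. We have $|e^{bs}|=e^{s/2}$, and on bounded time intervals the flow depends continuously on $F$, uniformly in $x$. So $\mathcal L$ is continuous in the uniform norm.

On $\Omega$ we have $\|D^jf\|\le CH^{4-j}$ for $j=0,1,2$. For $F\in\mathcal B$, the chain rule, (5) and Lemma 1 give

$$
\|D^j(f\circ\phi_s)\|\le CH^{4-2j}e^{10\delta|s|}\qquad(j=0,1,2).
$$

Since $10\delta<1/2$, we may differentiate under the integral, and $\|D^j\mathcal LF\|\le C|\mu|H^{4-2j}$. Choose $\varepsilon_0$ so that $C|\mu|\le\eta$ for $\varepsilon\le\varepsilon_0$. Then $\mathcal L$ maps $\mathcal B$ into itself, and hence $\overline{\mathcal B}$ into itself. By Schauder's theorem it has a fixed point $F\in\overline{\mathcal B}$.

The fixed point satisfies

$$
F(\phi_tx)=\mu\int_{-\infty}^te^{-b(t-s)}f(\phi_sx)\,ds .
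$$

So $(\phi_tx,F(\phi_tx))$ solves (2), and the graph of $F$ over $\overline\Omega$ is invariant. Take $G=6F/(\varepsilon\bar\kappa)$. ∎

**The surface contains every periodic orbit over $\Omega$.** Invariance means that $DF\cdot Y=-bF+\mu f$. So along any solution of (2) over $\overline\Omega$, the function $w=z-F(x)$ satisfies

$$
\dot w=-bw-(\partial_pF)\operatorname{Re}w .
$$

Since $|\partial_pF|\le16\eta\le1/4$,

$$
|w(t)|\le e^{-t/4}|w(0)|\qquad(t\ge0)\tag{7}
$$

as long as $x(t)\in\overline\Omega$. Hence every complete bounded orbit over $\overline\Omega$ lies on the graph. In particular, the fixed point is unique.

*Remark (not used below).* The function $G$ is also jointly $C^1$ in $(x,\varepsilon)$ for $0<\varepsilon<\varepsilon_0$. Treat $\lambda=\varepsilon/\varepsilon_0\in[0,1]$ as a third variable with $\dot\lambda=0$, and include $\lambda$-derivatives in (4). By Lemma 1,

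$$
\partial_\lambda\phi_t=\int_0^tD\phi_{t-s}(\phi_sx)\,\partial_\lambda Y(\phi_sx)\,ds=O(e^{3\delta|t|}).
$$

So the first bound of Lemma 1 holds for the extended flow, and the rest of the proof is unchanged.

## 4. The displacement function

From now on $\mu$, $F$ and $Y$ are fixed. Constants may depend on them, and all asymptotics are for $h\to0^+$.

Near the segment $\Sigma=\{p=0,\ 5/2<q<3\}$, both $X$ and $Y$ have $\dot p<-1/3$. We use $h=H$ as a coordinate on $\Sigma$. Let $\xi_h=(q_h,p_h)$ be the solution of $\dot x=X(x)$ starting at the point $h$ of $\Sigma$. Its period $T=T(h)$ is continuous, and

$$
T=\log(1/h)+O(1).\tag{8}
$$

To see this, let $m=\min q_h$, so that $h=3m^2-m^3$. On the oval, $3p^2=3(q^2-m^2)-(q^3-m^3)$, and hence

$$
(1-q/2)(q^2-m^2)\le p^2\le q^2-m^2 .
$$

The time spent in $q\le1$ is therefore

$$
2\int_m^1\frac{1+O(q)}{\sqrt{q^2-m^2}}\,dq=2\log(1/m)+O(1).
$$

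The time spent in $q\ge1$ is bounded, so (8) follows.

Define

$$
A=\int_{\mathbb R}e^{bt}q_0(t)\,dt,\qquad I_0=\iint_{s<t}e^{-b(t-s)}p_0(t)q_0(s)\,ds\,dt .
$$

Both integrals converge, since $|\xi_0(t)|\le Ce^{-|t|}$.

**Lemma 2.** *For small $h$, the $Y$-orbit of the point $h$ of $\Sigma$ first returns to $\Sigma$ at time $T+O(h^2)$. Until then it stays within $O(h^2)$ of $\xi_h$. The increment $d(h)$ of $H$ at this return is continuous in $h$, and*

$$
d(h)=-6h^4\operatorname{Re}\Big[\mu I_0+\mu\big(bA^2+o(1)\big)e^{-bT}\Big].\tag{9}
$$

*Proof.* **Step 1: compare the orbit with the oval.** Let $x(t)$ be the $Y$-orbit. By (4) and (5), $|F(x(t))|\le Ch^4e^{4\delta|t|}$. So (3) and Gronwall's inequality give

$$
|x(t)-\xi_h(t)|\le Ch^4e^{|t|}.
$$

By (8), this is $O(h^2)$ for $|t|\le2T$. Transversality to $\Sigma$ now gives the return time and the continuity of $d$.

For $|t|\le2T$ we also get $H(x(t))=h+O(h^2)$, and so $f(x(t))=h^4q_h(t)+O(h^5)$. The function

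$$
g_h(t)=\int_{-\infty}^te^{-b(t-s)}q_h(s)\,ds
$$

is $T$-periodic, with $|g_h|\le6$. The difference $E(t)=F(x(t))-\mu h^4g_h(t)$ satisfies

$$
\dot E=-bE+O(h^5),\qquad E(-2T)=O(h^4).
$$

Hence $E=O(h^4e^{-T}+h^5)=O(h^5)$ on $[0,2T]$. Integrating $\dot H=-6p\operatorname{Re}F$ up to the return time gives

$$
d(h)=-6h^4\big[\operatorname{Re}(\mu I(h))+O(h)\big],\qquad I(h)=\int_{-T/2}^{T/2}p_hg_h\,dt.\tag{10}
$$

**Step 2: compare the oval with the loop.** Let $\tilde\xi=(\tilde q,\tilde p)$ equal $\xi_h$ on $[-T/2,T/2]$ and zero elsewhere. Summing the contributions of the earlier periods to $g_h$ as a geometric series gives

$$
I(h)=\iint_{s<t}e^{-b(t-s)}\tilde p(t)\tilde q(s)\,ds\,dt+\frac1{e^{bT}-1}\int e^{-bt}\tilde p\,dt\int e^{bs}\tilde q\,ds.\tag{11}
$$

An analogous splitting appears in [BZ, Proposition 2.7].

Since $|\xi_h(0)-\xi_0(0)|=O(h)$, inequality (3) gives $|\xi_h(t)-\xi_0(t)|\le Che^{|t|}$. By (8), we have $he^{|t|}\le Ce^{-|t|}$ for $|t|\le T/2$, and $e^{-|t|}\le Che^{|t|}$ for $|t|\ge T/2$. So for all real $t$,

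$$
|\tilde\xi|\le Ce^{-|t|},\qquad |\tilde\xi-\xi_0|\le C\min\big(he^{|t|},e^{-|t|}\big)\le Ch^{2/3}e^{|t|/3}.
$$

The double integral in (11) therefore differs from $I_0$ by at most

$$
Ch^{2/3}\iint_{\mathbb R^2}e^{-|t-s|/2+|t|/3-|s|}\,ds\,dt=O(h^{2/3}).
$$

The last integral is finite because $|t|\le|t-s|+|s|$.

By dominated convergence, the two single integrals in (11) tend to $\int e^{-bt}p_0\,dt=bA$ and to $A$. Here we integrated by parts and used that $q_0$ is even. Finally, $|e^{-bT}|$ is of order $h^{1/2}$ by (8), so $h^{2/3}=o(|e^{-bT}|)$. Now (10) and (11) give (9). ∎

## 5. The constants

**Lemma 3.** *We have $A\neq0$, $I_0=2\sqrt3\,i\kappa_*$ and $\operatorname{Re}\kappa_*<0$.*

*Proof.* Put $\sigma(t)=e^t/(1+e^t)$, so that $q_0=12\sigma'$. Euler's beta integral gives

$$
A=12\int_0^1\sigma^b(1-\sigma)^{-b}\,d\sigma=12\,\Gamma(1+b)\Gamma(1-b)\ne0 .
$$

Taking $e^s$ as the variable of integration, we find

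$$
\beta(u):=\int_{\mathbb R}\sigma(s+u)\big(1-\sigma(s)\big)\,ds=\frac u{1-e^{-u}}=1+\frac u2+\frac{u^2}{12}+\cdots .
$$

Differentiate in $u$, shift $s$ by $u$, and differentiate again. This gives $\beta''(u)=\int\sigma'(s+u)\sigma'(s)\,ds$, and hence

$$
\int p_0(s+u)q_0(s)\,ds=144\,\beta'''(u).
$$

Also $\int_0^\infty e^{-bu}\beta(u)\,du=\sum_{n\ge0}(n+b)^{-2}=\psi'(b)$. Three integrations by parts yield

$$
I_0=144\int_0^\infty e^{-bu}\beta'''(u)\,du=144\Big(b^3\psi'(b)-b^2-\frac b2-\frac16\Big).
$$

Since $b^3=-(1+i)/4$ and $\frac1b+\frac1{2b^2}=1+2i$, this equals $36(1+i)Z-24=2\sqrt3\,i\kappa_*$.

The series for $\psi'(b)$ gives $\operatorname{Re}\kappa_*=6\sqrt3\,(3-S)$, where

$$
S=\sum_{k=1,3,5,\dots}\frac{4(k^2+2k-1)}{(k^2+1)^2}.
$$

Each term with $k\ge5$ exceeds $4/k^2$. So $S>2+\frac{14}{25}+4\big(\frac{\pi^2}8-\frac{10}9\big)>3$. ∎

In particular, $\kappa_*\neq0$ and $i\notin\mathbb R\kappa_*$. With $\theta=1/\sqrt{2\pi}$ we have $\kappa_{BZ}=\theta\kappa_*+(1-\theta)4\sqrt3\,i$, so $\kappa_{BZ}\notin\mathbb R\kappa_*$. This proves the last sentence of the theorem.

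Lemma 3 also gives $\operatorname{Re}(\mu I_0)=-\frac\varepsilon6\operatorname{Im}(\bar\kappa\kappa_*)$. Therefore

$$
\operatorname{Re}(\mu I_0)=0\iff\kappa\in\mathbb R\kappa_*.\tag{12}
$$

## 6. The limit cycles: proof of (b)

A closed orbit of a planar flow meets a transversal segment at most once. So for small $h$, the $Y$-orbit through the point $h$ of $\Sigma$ is closed exactly when $d(h)=0$.

Let $\kappa\in\mathbb R\kappa_*$. By (9) and (12),

$$
d(h)=-6h^4e^{-T/2}\Big[\operatorname{Re}\big(\mu bA^2e^{iT/2}\big)+o(1)\Big].
$$

Here $\mu bA^2\ne0$, and $T(h)$ is continuous and tends to infinity. So $d$ takes both signs arbitrarily close to $0$. Its zero set therefore has boundary points $h_n\to0^+$.

Let $\gamma_n$ be the corresponding periodic orbits on the graph of $F$. By Lemma 2 and (4), they converge to $\gamma_0$. For large $n$ their projections are disjoint closed curves around the centre, so they are nested. Their periods are $T(h_n)+o(1)$, and after passing to a subsequence these increase to infinity.

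It remains to show that each $\gamma_n$ is isolated in $\mathbb R^4$. Let $\zeta$ be its point over $\Sigma$. Let $P$ be the Poincaré map of (2) near $\zeta$ on the hyperplane $\Pi=\{p=0\}\cong\mathbb R^3$. The map $P$ is real analytic, because (2) is polynomial.

By (7), $|w\circ P|\le c|w|$ near $\zeta$ for some $c<1$, and $w(\zeta)=0$. If $DP(\zeta)v=v$, differentiating in the direction $v$ gives

$$
|Dw(\zeta)v|\le c\,|Dw(\zeta)v|,
$$

so $Dw(\zeta)v=0$. The differential of $w=z-F(x)$ on $\Pi$ has a one-dimensional kernel. Hence $DP(\zeta)-\mathrm{id}$ has rank at least $2$.

Thus two components of $P-\mathrm{id}$ have independent differentials at $\zeta$. Their common zeros near $\zeta$ form an open analytic arc through $\zeta$. On this arc, the third component either vanishes identically or has an isolated zero at $\zeta$.

In the first case the arc consists of fixed points of $P$. By (7) it lies in the curve $\{(x,F(x)):x\in\Sigma\}$, and so it fills a neighbourhood of $\zeta$ in that curve. Then $d\equiv0$ near $h_n$. This is impossible, since $h_n$ is a boundary point of the zero set.

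So $\zeta$ is an isolated fixed point of $P$, and $h_n$ is an isolated zero of $d$. Any periodic orbit in a small neighbourhood of $\gamma_n$ lies on the graph by (7), and its projection crosses $\Sigma$ at a zero of $d$ near $h_n$. It therefore equals $\gamma_n$. ∎

This completes the proof of the Bobieński–Żołądek theorem with the corrected constant.

## 7. The correction is necessary: proof of (c)

Let $\kappa\notin\mathbb R\kappa_*$. By (9) and (12), $d(h)\ne0$ for all small $h>0$. Suppose that a periodic orbit $\gamma$ of (2) lies in a sufficiently small neighbourhood of $\gamma_0$. Then $M=\max_\gamma|H|$ is small.

The $z$-equation and periodicity give $|z|\le CM^4$ on $\gamma$. We have $M>0$, since $X$ has no periodic orbit in $\{H=0\}$. So $|z|<H^2$ at a time when $|H|=M$.

This inequality persists. While it holds, $|\dot H|\le CH^2$, so $H$ cannot reach zero in finite time. At a first time of equality we would have

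$$
\frac d{dt}\big(|z|-H^2\big)\le-\tfrac12H^2+C|H|^3<0,
$$

which is impossible. Hence $|z|<H^2$ on all of $\gamma$. In particular, $H\neq0$ on $\gamma$.

At an extremum of $q$ on $\gamma$ we have $p=0$ and $H=q^2(3-q)$. So $q\ne0$ there, and $|z|\le M|H|\le q^2/10$.

At the minimum of $q$, the inequality $\dot p\ge0$ gives $q\ge\frac25q^2$, that is, $0<q\le5/2$. This point lies over $\Omega$. Since $H\neq0$ on $\gamma$, all of $\gamma$ lies over $\Omega$. By (7), it lies on the graph of $F$.

At the maximum of $q$, the inequality $\dot p\le0$ gives $q\ge5/3$. Since $H$ is small, this point lies over $\Sigma$. Its coordinate $h\in(0,M]$ satisfies $d(h)=0$, a contradiction. ∎

## References

[B] M. Bobieński, *Contour integrals as Ad-invariant functions on the fundamental group*, arXiv:math/0507213.

[BZ] M. Bobieński and H. Żołądek, *A counterexample to a multidimensional version of the weakened Hilbert's 16-th problem*, arXiv:math/0602099. Revised version: Mosc. Math. J. **7** (2007), no. 1, 1–20.

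[D] S. P. Diliberto, *On systems of ordinary differential equations*, in: Contributions to the Theory of Nonlinear Oscillations, Ann. of Math. Studies **20**, Princeton, 1950, 1–38.

[L] O. E. Lanford III, *Bifurcation of periodic solutions into invariant tori: the work of Ruelle and Takens*, in: Lecture Notes in Math. **322**, Springer, 1973, 159–192.

[NP] D. D. Novaes and P. C. C. R. Pereira, *Weakly normally hyperbolic invariant tori: persistence and an averaging principle*, arXiv:2608.00812.
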